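# Seeing the table through its holes: many-hole escape rates determine a dispersing billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** To first order, the escape rate of a chaotic billiard through a small hole reveals only the area of the table. Bunimovich and Dettmann proposed second-order formulas for one and two holes, and suggested using them to study the closed system. For Sinai billiards with finite horizon we prove a formula for the interaction of any number $k\ge3$ of holes. For every $k$ its second-order term is the flux of trajectories that meet all the holes. We deduce that the information obtained in this way is complete: escape rates through arbitrarily small holes determine the table up to isometry.

---

How much can be learned about a closed cavity from what leaks out of it? A long-time escape rate is a single number, which records neither the directions of the particles nor their times of flight. To leading order it does not even depend on where the hole is. Any finer information must come from the corrections.

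These corrections were computed formally by Bunimovich and Dettmann [1]. They expressed the second-order term, and the interaction between two holes, as sums of correlation functions. They noted that the method might extend to the many-hole interactions of Buljan and Paar [2], and they left the higher cumulants unsummed.

Rigorous first-order formulas followed for expanding maps [3,4], and higher-order expansions for special maps and suspension flows [5,6]. For Sinai billiards with small holes the escape rate and the limiting distribution exist [7], and Canestrari recently showed that this distribution is differentiable at hole size zero [8]. The known inverse theorems use other data: collision sequences for polygons [9,10], and an enriched marked length spectrum for Sinai billiards [11]. We know of no earlier result that recovers a table from escape rates.

Here we find the interaction of any number of holes in a Sinai billiard, in real time and with an error bound uniform in their positions. It was hoped in [1] that, away from short periodic orbits, correlations of order $k$ would scale as the $k$th power of the hole size. This fails when the holes lie on a common trajectory, periodic or not. The failure lets us read off from escape rates the set of collision points of a typical trajectory. We then recover the order of the collisions, and finally the table.

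Let $D$ be a flat two-torus from which finitely many disjoint convex scatterers have been removed. Their boundaries are $C^3$, with curvature $\kappa>0$, and every line meets the interior of some scatterer. We call $D$ a *Sinai table*. Particles have unit speed. A collision $x\in M$ is given by the arc length $l$, measured with the table on the left, and the angle $\varphi$ from the normal. We put $p=\sin\varphi$.

The collision map $\Phi$ preserves $\mu=dl\,dp/(2|\partial D|)$ and is ergodic. We write $\langle\cdot\rangle$ for the $\mu$-average, and a subscript $j$ on a phase function means composition with $\Phi^j$. The free path $T$ is bounded above and away from zero, and $\langle T\rangle=\pi|D|/|\partial D|$.

A hole $H\subset\partial D$ is a union of at most $k$ arcs, of total length $|H|=O(\varepsilon)$ with $\varepsilon$ small. Let $\eta$ be the indicator of collisions in $H$, and put $\chi=1-\eta$ and $h=\langle\eta\rangle$. Constants $C$ and $\vartheta<1$ may depend on the table, on $k$ and on the constant in $O(\varepsilon)$, but never on the positions of the arcs. Start particles with distribution $\mu$, and let $P(t)$ be the probability of avoiding $H$ up to time $t$. The escape rate is

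$$\gamma(H)=-\limsup_{t\to\infty}\,t^{-1}\ln P(t).$$

Following [1], we introduce

$$f=1-e^{sT}\chi,\qquad R_n=\prod_{j<n}(1-f_j),\qquad G_n=\langle R_n\rangle ,$$

where the product starts at $j=0$. Splitting time at the collisions shows that $\int_0^\infty e^{st}P(t)\,dt$ is comparable to $\sum_{n\ge1}G_n$. So $\gamma$ is the value of $s$ at which this series starts to diverge. We take $|s|\le C\varepsilon$, so that $|f|\le Cb$ with $b=\eta+\varepsilon$. We also set $N=\lceil K\ln(1/\varepsilon)\rceil$, with $K$ so large that $\vartheta^{N/2}\le\varepsilon^3$.

Our estimates use the theory of standard families [12; 13, Chs. 5 and 7]. A *standard family* $\nu$ is a mixture of measures on homogeneous unstable curves of bounded length and curvature, whose densities have uniformly $\frac13$-Hölder logarithms. Write $|\nu|$ for its mass and $Z(\nu)$ for the corresponding mixture of the suprema of the densities. Thus $|\nu|\le CZ(\nu)$. We need three published facts.

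1. The measure $\mu$ is a standard family with finite $Z$. Unstable curves expand and stable curves contract at a uniform exponential rate. The images $\Phi^n_*\nu$ of a standard family are standard, with regularity constants independent of $n$.
2. (Growth lemma.) $Z(\Phi_*^n\nu)\le C(\vartheta^nZ(\nu)+|\nu|)$.
3. (Coupling lemma.) Two standard families of mass one and bounded $Z$ can be coupled so that, except with probability $C\vartheta^n$, the paired points lie on a common local stable manifold by time $n$.

Unstable curves have bounded slope in the coordinates $(l,\varphi)$. Hence $\nu(\eta)\le C\varepsilon Z(\nu)$ and $Z(\eta\nu)\le CZ(\nu)$. We also use the first variation of the length of a flight,

$$dT=p_1\,dl_1-p\,dl .\tag{1}$$

We begin with three preliminary estimates. The first concerns mixing. Let $F$ be a product in which each time $0\le j\le2N$ contributes at most one factor, equal to $b_j$, $f_j$ or $1-f_j$. Then

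$$\big|\nu(F\circ\Phi^n)-|\nu|\langle F\rangle\big|\le C\vartheta^nZ(\nu).\tag{2}$$

To see this, couple $\nu/|\nu|$ with $\mu$. Points paired by time $n/2$ are within $C\vartheta^{n+j}$ of each other at time $n+j$, after enlarging $\vartheta$. By (1) their free paths are equally close. Their values of $\eta$ differ only if the $\mu$-distributed point is that close to an edge of $H$, which has probability $O(\vartheta^{n+j})$. Summing over $j$ proves (2) when $Z(\nu)\le C|\nu|$. The general case follows by applying this to $\nu+Z(\nu)\mu$.

The second estimate concerns repeated hits. Under $\Phi$, the measure $dp$ on a fibre $l=\text{const}$ goes to a bounded number of unstable curves. They have slope $\kappa_1+\cos\varphi_1/T$, and their density with respect to $l_1$ is

$$w=\cos\varphi\cos\varphi_1/T .$$

Cut these curves wherever $\varphi$ or $\varphi_1$ passes from one homogeneity strip to the next. In the $m$th strip the cosine is of order $m^{-2}$. On each piece $\ln w$ is uniformly $\frac13$-Hölder, and the suprema of $w$ add up to at most $C\sum(mm_1)^{-2}<\infty$. (This observation also appears in [8].)

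Integrating over $l\in H$ and using the growth lemma, we find that $\Phi^j_*(\eta\mu)$ is standard with $Z=O(\varepsilon)$ for every $j\ge1$. Its restriction to $H$ has mass $O(\varepsilon^2)$ and $Z=O(\varepsilon)$. After $m$ further steps this restriction has $Z\le C(\vartheta^m\varepsilon+\varepsilon^2)$. Time reversal exchanges the roles of $j$ and $m$, so for $j,m\ge1$,

$$\langle b\,b_j\rangle\le C\varepsilon^2,\qquad\langle b\,b_j\,b_{j+m}\rangle\le C\varepsilon^2\big(\vartheta^{\max(j,m)}+\varepsilon\big).\tag{3}$$

The third estimate says that the weighted survivors $\nu_n=\Phi^n_*(R_n\mu)$ stay regular:

$$Z(\nu_n)\le CG_n\quad\text{for all }n.\tag{4}$$

The unweighted version is in [8]. By (1) and backward contraction, the logarithm of the weight $e^{s(T_0+\dots+T_{n-1})}$ is uniformly Lipschitz along the curves at time $n$. So the $\nu_n$ are standard, with common constants.

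Now evolve $\nu=\nu_n$ for $m$ steps. The curves of $\nu_{n+m}$ arise from those of $\Phi^m_*\nu$ by cutting at the images of the edges of $H$ and discarding some pieces. A cut made at step $i$ adds at most $C\vartheta^{m-i}$ times the density at the cut to the final $Z$. The cuts of step $i$ therefore add at most $C\vartheta^{m-i}Z(\Phi^i_*\nu)$ in total. Enlarging $\vartheta$ again, we obtain

$$Z(\nu_{n+m})\le Ce^{C\varepsilon m}\big(\vartheta^mZ(\nu)+|\nu|\big),\qquad|\nu_{n+m}|\ge e^{-C\varepsilon m}\big(|\nu|-C\varepsilon mZ(\nu)\big).$$

Fix $m$ with $C\vartheta^m\le1/8$. For small $\varepsilon$, a sufficiently large bound on $Z/|\nu|$ then reproduces itself every $m$ steps. This proves (4).

We can now compute the ratio of successive terms of the series. Let $n\ge2N$, and put $\nu=\nu_{n-2N}/G_{n-2N}$, $R=R_N$ and $\tilde R=R_N\circ\Phi^N$. Then

$$1-\frac{G_{n+1}}{G_n}=\frac{\nu(R\tilde Rf_{2N})}{\nu(R\tilde R)} .$$

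For $0\le i<N\le j<2N$ we have

$$\nu(b_i)\le C\varepsilon,\qquad\nu(b_ib_j)\le C\varepsilon^2,\qquad\nu(b_ib_jb_{2N})\le C\varepsilon^3 .$$

The first bound follows from (4). For the other two, suppose first that $i\ge N/2$. Then (2) replaces $\nu$ by $\mu$, and (3) applies because one of the two gaps is at least $N/2$. If $i<N/2$, apply (2) to $b\,\Phi^i_*\nu$, which has mass $O(\varepsilon)$ and bounded $Z$, across the gap $j-i>N/2$.

Write $R\tilde R=\tilde R+R-1+(1-R)(1-\tilde R)$. Here $|1-R|\le C\sum_{i<N}b_i$, and similarly for $\tilde R$. Put $\alpha=\nu(R)-1=O(\varepsilon N)$. The preceding bounds control the last term, and (2) and (4) control the others, giving

$$\nu(R\tilde Rf_{2N})=\langle R_Nf_N\rangle+\alpha\langle f\rangle+O(\varepsilon^3N^2),$$
$$\nu(R\tilde R)=1+\alpha-N\langle f\rangle+O(\varepsilon^2N^2).$$

Since $\langle R_Nf_N\rangle=\langle f\rangle+O(\varepsilon^2N)$, the unknown $\alpha$ cancels in the quotient, which equals $\langle R_Nf_N\rangle+N\langle f\rangle^2+O(\varepsilon^3N^2)$. The identity $R_N=1-\sum_jf_j+\sum_{i<j}R_if_if_j$ turns this into

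$$1-\frac{G_{n+1}}{G_n}=\langle f\rangle-\sum_{j=1}^N\big(\langle ff_j\rangle-\langle f\rangle^2\big)+\sum_{0\le i<j<N}\langle R_if_if_jf_N\rangle+O(\varepsilon^3N^2),\tag{5}$$

uniformly in $n\ge2N$.

By (3) the last sum is $O(\varepsilon^2)$. Setting $s=0$ changes each $f$ by $O(\varepsilon)$ and each $R_i$ by a factor $1+O(\varepsilon N)$. By (3) again, this changes the sum by $O(\varepsilon^3N^2)$. At $s=0$ the sum equals

$$X=\langle(V-1)_+\,\eta_N\rangle,\qquad V=\eta_0+\dots+\eta_{N-1}.$$

For the remaining terms we use $f=\eta-sT+O(\varepsilon b)$ and

$$\langle f\rangle=h-s\langle T\rangle+s\langle T\eta\rangle-\tfrac12s^2\langle T^2\rangle+O(\varepsilon^3).$$

Suppose $s=h/\langle T\rangle+O(\varepsilon^2N)$. Then $s$ may be replaced by $h/\langle T\rangle$ in every term except $-s\langle T\rangle$. With $u=\eta-hT/\langle T\rangle$, the right side of (5) becomes $\langle T\rangle(s_*-s)+O(\varepsilon^3N^2)$, where

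$$\langle T\rangle s_*=\tfrac32h-\tfrac12\sum_{|j|\le N}\langle uu_j\rangle+X=h+O(\varepsilon^2N).$$

So the series converges at $s=s_*-C\varepsilon^3N^2$ and diverges at $s=s_*+C\varepsilon^3N^2$. Therefore

$$\langle T\rangle\gamma(H)=\tfrac32h-\tfrac12\sum_{|j|\le N}\langle uu_j\rangle+X+O(\varepsilon^3N^2).\tag{6}$$

Remarks:

1. Equation (6) is the expansion of [1], with an error bound and with the higher cumulants replaced by the single term $X$. For two holes, the cross terms in $\langle uu_j\rangle$ give the correlation sum found there.
2. To first order $\gamma(H)=|H|/(\pi|D|)$. Moving the scatterers has no effect at this order.

Now take $k\ge3$ disjoint arcs $A_1,\dots,A_k$, and define their interaction

$$I=\sum_{\emptyset\ne S\subset\{1,\dots,k\}}(-1)^{|S|+1}\,\gamma\Big(\bigcup_{i\in S}A_i\Big).$$

This alternating sum annihilates every expression of degree at most two in $\eta$. Since $(V-1)_+=V-1+\chi_0\cdots\chi_{N-1}$, the only part of (6) that survives is

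$$\langle\chi_0\cdots\chi_{N-1}\rangle-\langle\chi_0\cdots\chi_N\rangle .$$

Let $U_n$ be the probability, in the closed billiard, that each of the $k$ arcs is hit during $n$ consecutive collisions. Inclusion and exclusion give

$$I=\frac{U_{N+1}-U_N}{\langle T\rangle}+O(\varepsilon^3\ln^2\varepsilon).\tag{7}$$

To find the limit of (7) we need the linearized dynamics. A *trajectory* means an oriented bi-infinite billiard path, up to a shift of time. It is *regular* if it has no tangency. Along a regular trajectory, differentiating the law of reflection gives

$$w_{j-1}\,dl_{j-1}+\Delta_j\,dl_j+w_j\,dl_{j+1}=0,\qquad\Delta_j=\cos^2\varphi_j\Big(\frac1{T_{j-1}}+\frac1{T_j}\Big)+2\kappa_j\cos\varphi_j .\tag{8}$$

Define the Jacobi operator $(Lv)_j=\Delta_jv_j-w_{j-1}v_{j-1}-w_jv_{j+1}$, and put $z=1/\cos\varphi$. Since $w_jz_jz_{j+1}=1/T_j$, every sequence $v_j=z_jr_j$ satisfies

$$z_j(Lv)_j=2\kappa_jz_jr_j+\frac{r_j-r_{j-1}}{T_{j-1}}+\frac{r_j-r_{j+1}}{T_j}.\qquad\text{In particular, }Lz=2\kappa.\tag{9}$$

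The covectors $\xi_j=(-1)^jdl_j$ solve $L\xi=0$, and $w_j\,\xi_j\wedge\xi_{j+1}$ is the invariant area form $dl\wedge dp$. Fix $i$ and apply (9) to $v_j=(\xi_i\wedge\xi_j)/(dl\wedge dp)$. Since $v_i=0$ and $v_{i+1}>0$, the sequence $r_j$ increases for $j\ge i$. Thus

$$\xi_i\wedge\xi_j\ \text{ is a positive multiple of }dl\wedge dp\text{ whenever }i<j.\tag{10}$$

In particular, any two collision positions are local coordinates on $M$.

Let the arcs have lengths $\varepsilon a_i$ and distinct fixed centres $q_i$. Call $Q=\{q_1,\dots,q_k\}$ *good* if every trajectory through all its points is regular and meets each of them only once. For such a trajectory $o$, meeting $q_i$ at collision $j_i$, define

$$\Omega_o(Q,a)=\text{the }dl\wedge dp\text{ area of the polygon }\{v:\ |dl_{j_i}(v)|\le a_i/2,\ i=1,\dots,k\}.$$

The difference $U_{N+1}-U_N$ is the measure of the points that hit every arc at times $0,\dots,N$, but not at times $1,\dots,N$. Such a point lies in $H$ and makes at least two further hits. By (3), replacing $N$ by a fixed $J$ changes this measure by at most

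$$C\varepsilon^2\sum_{j>J}j\vartheta^{j/2}+C\varepsilon^3N^2 .$$

For fixed $J$, as $\varepsilon\to0$, the contributing orbit segments accumulate only on segments through all the $q_i$. If $Q$ is good, these limiting segments are regular. They are isolated by (10), and so finite in number by compactness. Each starts at the first of the $k$ meetings of its trajectory, and linearizing around it gives the contribution $\varepsilon^2\Omega_o/(2|\partial D|)+o(\varepsilon^2)$. Letting $J\to\infty$ completes the proof of our first main result.

> **First main result.** *In a Sinai table, the interaction of any $k\ge3$ small holes satisfies (7), uniformly in their positions, including positions on periodic orbits. If their centres form a good set $Q$, then*
> $$\lim_{\varepsilon\to0}\frac{I}{\varepsilon^2}=\frac1{2\pi|D|}\sum_{o\supset Q}\Omega_o(Q,a)<\infty,\tag{11}$$
> *where the sum runs over the trajectories through all the centres.*

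Every term in (11) is positive. For good sets, the interaction is therefore of second order exactly when some trajectory passes through all the centres.

As an illustration, let $q_1,q_2,q_3$ be the consecutive collisions $-1,0,1$ of a trajectory, and suppose that $\Delta_0a_2\ge w_{-1}a_1+w_0a_3$. By (8) the polygon is a parallelogram. This trajectory and its reverse together contribute to (11) the amount

$$\frac{a_1a_3\cos\varphi_{-1}\cos\varphi_1}{\pi|D|\,\big(T_{-1}+T_0+2\kappa_0T_{-1}T_0/\cos\varphi_0\big)} .$$

We turn to the inverse problem. Let $D'$ be a second Sinai table, possibly on a different flat torus, and let $\iota:\partial D\to\partial D'$ be a homeomorphism. Suppose that for every $k$,

$$\gamma'(\iota H)=\gamma(H)+o(|H|^2)\quad\text{as }|H|\to0,\text{ over unions }H\text{ of at most }k\text{ arcs}.\tag{12}$$

By Remark 2, $|\iota A|/|A|$ tends uniformly to $\lambda=|D'|/|D|$ for short arcs $A$. So $\iota$ multiplies all arc lengths by $\lambda$. Rescale $D'$ by $1/\lambda$, and use $\iota$ to identify the two boundaries. The rescaled table has area $|D|/\lambda$, and its escape rates are multiplied by $\lambda$. Hence (11) gives

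$$\sum_{o\supset Q}\Omega_o(Q,a)=\sum_{o'\supset Q}\Omega_{o'}(Q,a)\tag{13}$$

for every set $Q$ of at least three points that is good in both tables.

We first show that (13) matches individual trajectories. For almost every pair of boundary points, every trajectory through the pair is regular and meets no boundary point twice. Indeed, singularity curves are transverse to the fibres $l=\text{const}$, so only countably many singular trajectories pass through a given point. Also, by (10), the regular phase points whose trajectory repeats a position form a null set, and the local diffeomorphisms $(l_0,l_j)$ carry it to a null set of pairs.

Consequently, for almost every $x\in M$, the pair $(l_0(x),l_1(x))$ has this property in both tables. Fix such an $x$ and put $Q_0=\{l_0(x),l_1(x),l_2(x)\}$. Every finite set $Q\supset Q_0$ is then good in both tables.

In (13), take $a_i=1$ on $Q_0$ and let all the other $a_i$ tend to infinity. Write $\omega_o=\Omega_o(Q_0,(1,1,1))$, which is positive. Monotone convergence gives

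$$\sum_{o\supset Q}\omega_o=\sum_{o'\supset Q}\omega_{o'}<\infty\qquad\text{for every finite }Q\supset Q_0 .\tag{14}$$

Let $E(o)$ be the set of collision points of $o$. Only countably many trajectories of the two tables pass through $Q_0$, so their collision points form a countable set $E$. Consider the two finite measures

$$\sum_{o\supset Q_0}\omega_o\,\delta_{E(o)},\qquad\sum_{o'\supset Q_0}\omega_{o'}\,\delta_{E(o')}$$

on the space of subsets of $E$. By (14) they agree on all the events "the subset contains $Q$". These events are closed under intersection and generate the product $\sigma$-algebra, so the measures are equal. In particular they have the same atoms. Thus some trajectory of $D'$ has exactly the same set of collision points as the trajectory of $x$.

Next we recover the order of the collisions. By (10), the equations $l'_0(y)=l_0(x)$ and $l'_m(y)=l_1(x)$, with $m\ne0$, locally define diffeomorphisms $y=\Psi(x)$. Countably many such maps cover all regular solutions $(x,y)$. Two $C^1$ functions have equal differentials at almost every point where they agree. After discarding a null set of $x$, we may therefore assume the following for all these maps and all $i,j$:

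$$\text{if }\ l'_i(\Psi x)=l_j(x)\ \text{ or }\ T'(\Psi x)=T(x),\ \text{ then the differentials of the two sides agree at }x.\tag{15}$$

Let $y$ be the collision at $l_0(x)$ of the matching trajectory. There is a bijection $\sigma$ of $\mathbb Z$ with $\sigma(0)=0$ and $l'_{\sigma(j)}(y)=l_j(x)$. By (15), one linear isomorphism carries the line spanned by $\xi'_{\sigma(j)}$ to the line spanned by $\xi_j$, for all $j$.

By (10), the lines spanned by the $\xi_j$ are arranged on the projective line in the order of their indices. Two of them bound an arc containing none of the others exactly when their indices are consecutive. Linear isomorphisms preserve this property, so $\sigma(j)=j$ for all $j$ or $\sigma(j)=-j$ for all $j$. Reversing the matching trajectory if necessary, we conclude that for almost every $x$ there is a $y$ with

$$l'_j(y)=l_j(x)\quad\text{for all }j\in\mathbb Z.\tag{16}$$

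The maps $\Psi$ and their inverses preserve null sets. So by (16), the law of the sequence $(l_j)$ under $\mu$ is absolutely continuous with respect to the law of $(l'_j)$ under $\mu'$. Both laws are shift invariant and ergodic, so they coincide.

Choose a sequence from this common law, and then choose $x$ and $y$ independently given the sequence. This defines a $\Phi\times\Phi'$-invariant probability on pairs satisfying (16). Pass to a typical ergodic component. Its marginals are still $\mu$ and $\mu'$, because these are ergodic. We denote its averages by $\langle\!\langle\cdot\rangle\!\rangle$.

For almost every pair, (15) identifies $dl'_j$ with $\pm dl_j$, where the sign records whether $\iota$ preserves the orientation of the scatterer concerned. By (10), the linear relation (8) among three consecutive covectors is unique up to a factor. Its coefficients are positive in both tables, so consecutive signs agree. A typical trajectory visits every scatterer. After reflecting $D'$ if necessary, all the signs are therefore positive, and

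$$w'_j=c\,w_j,\qquad\Delta'_j=c\,\Delta_j,\qquad\text{that is,}\quad L'=cL .$$

The factor $c>0$ is independent of $j$, because consecutive relations share a coefficient. By ergodicity it is a constant.

It remains to compare the geometry. We do so by averaging a Jacobi identity, in the spirit of Hopf's argument and of Bialy's version for convex billiards [14]. By (9),

$$Lz=2\kappa,\qquad Lz'=2\kappa'/c .$$

Put $v=z-z'=zr$. The function $r$ is bounded, since $\Delta$ is comparable to $\cos\varphi$, $\Delta'$ is comparable to $\cos\varphi'$, and $\Delta'=c\Delta$.

In either table, the conditional mean of $1/\cos\varphi$ given the position is $\pi/2$. The function $Lv=2\kappa-2\kappa'/c$ is bounded and depends only on the position, which $x$ and $y$ share. Hence $\langle\!\langle v\,Lv\rangle\!\rangle=0$. On the other hand, multiplying (9) by $r_j$ and using invariance gives

$$0=\langle\!\langle v\,Lv\rangle\!\rangle=\Big\langle\!\!\Big\langle\,2\kappa z r^2+\frac{(r_1-r)^2}{T}\,\Big\rangle\!\!\Big\rangle .$$

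Both terms are nonnegative, so $r=0$ almost everywhere. Thus $\cos\varphi'=\cos\varphi$ and $\kappa'=c\kappa$, and the latter holds everywhere by continuity. Both curvatures integrate to $2\pi$ around each scatterer, so $c=1$.

Now $w'=w$ gives $T'=T$. Equations (15) and (1) then give $p'=p$ and $p'_1=p_1$. The two tables therefore have the same curvature function and, almost everywhere, the same collision map and free path.

Lift both tables to the plane, with each boundary point labelled by its position $l$. Move $D'$ rigidly so that one labelled scatterer coincides with its partner. Almost every flight leaving this scatterer ends, in both tables, at the same point of the plane, with the same label and the same tangent. The two scatterers reached have the same curvature function, so they also coincide.

Every scatterer is reached by a chain of such flights. Indeed, the scatterers seen in succession from a generic point of the table see one another, and the lifted table is connected. So the two labelled configurations coincide. So do their period lattices, which consist of the translations that preserve the labels. Finally, the areas $|D|$ and $|D|/\lambda$ are now equal, so $\lambda=1$. This proves our second main result.

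> **Second main result.** *Let $D$ and $D'$ be Sinai tables. Any homeomorphism $\iota:\partial D\to\partial D'$ that preserves the escape rates of small holes to second order, in the sense of (12), is the restriction of an isometry from $D$ onto $D'$.*

Escape rates thus determine the torus and the shape and position of every scatterer. No symmetry, analyticity or genericity is required, and the total size of the holes may be as small as we please. By Remark 2, agreement to first order would not be enough.

Several questions remain open. The proof uses holes with arbitrarily many components, placed anywhere on the boundary. We have not shown that a fixed number of components suffices, or that the holes can be confined to one short arc. We give no stability estimate for noisy data. Tables with corners, such as the diamond simulated in [1], also lie outside our hypotheses, because their free path is not bounded away from zero.

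**References**

[1] L. A. Bunimovich and C. P. Dettmann, *Peeping at chaos: Nondestructive monitoring of chaotic systems by measuring long-time escape rates*, EPL **80** (2007) 40001; arXiv:nlin/0610013.

[2] H. Buljan and V. Paar, Phys. Rev. E **63** (2001) 066205.

[3] G. Keller and C. Liverani, *Rare events, escape rates and quasistationarity: some exact formulae*, J. Stat. Phys. **135** (2009) 519.

[4] L. A. Bunimovich and A. Yurchenko, *Where to place a hole to achieve a maximal escape rate*, Israel J. Math. **182** (2011) 229.

[5] C. P. Dettmann, *Open circle maps: small hole asymptotics*, arXiv:1112.5390.

[6] F. Dreher and M. Kesseböhmer, *Escape rates for special flows and their higher order asymptotics*, arXiv:1605.00467.

[7] M. Demers, P. Wright and L.-S. Young, *Escape rates and physically relevant measures for billiards with small holes*, Commun. Math. Phys. **294** (2010) 353.

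[8] G. Canestrari, *Linear response for Sinai billiards with small holes*, arXiv:2604.19671.

[9] J. Bobok and S. Troubetzkoy, *Does a billiard orbit determine its (polygonal) table?*, Fund. Math. **212** (2011) 129.

[10] M. Duchin, V. Erlandsson, C. J. Leininger and C. Sadanand, *You can hear the shape of a billiard table*, arXiv:1804.05690.

[11] D. Finamore and M. Leguil, *A CAT(0)-approach to the marked length spectral rigidity of Sinai billiards*, arXiv:2510.18983.

[12] N. Chernov, *Advanced statistical properties of dispersing billiards*, J. Stat. Phys. **122** (2006) 1061.

[13] N. Chernov and R. Markarian, *Chaotic Billiards*, American Mathematical Society, 2006.

[14] M. Bialy, *Convex billiards and a theorem by E. Hopf*, Math. Z. **214** (1993) 147.
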